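\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\AQ}{\widetilde{Q}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\title{On the Communication Complexity of Almost Quantum Correlations and the NPA Hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The NPA hierarchy is a sequence of semidefinite relaxations of the set of quantum correlations, and the almost quantum set lies between its first two levels. Almost quantum correlations are known not to make communication complexity trivial. It was recently shown that they violate information causality and outperform entanglement in a zero-error task. In this paper we determine their bounded-error communication complexity for every Boolean function: up to a constant factor and an additive constant, it is the logarithm of the approximate $\gamma_2$ norm. The same holds at every fixed level $k\geq 2$ of the hierarchy, and a single message always suffices. Consequently, every fixed level gives an exponential saving over entanglement-assisted quantum communication for a total function. We also show that the shortest random access code for $N$ bits has length $2\log N\pm O(1)$ with almost quantum correlations, and $\Theta(k\log N)$ at level $k$ for $2\leq k\leq N^{0.99}$. Thus the original information causality inequality fails exponentially at every fixed level.
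\end{abstract}

%*****************************************************************
\section{Introduction}
Communication problems offer a way to compare sets of nonlocal correlations: a stronger set allows two parties to finish a task with fewer bits. Random access coding is a good illustration. Alice holds $N$ bits, and Bob wants one of them, but Alice does not know which. She may send him one message, and he should be right with probability $0.99$.

If the parties share randomness or entanglement, the message must have $\Omega(N)$ bits~\cite{Nayak,IC}. If they share arbitrary no-signaling boxes, one bit is enough, for this and for every other Boolean function~\cite{vanDam}. Between these two cases lie the semidefinite relaxations of the quantum set. They are the standard tool for bounding quantum correlations, and one of them has been proposed as the set of correlations of a possible physical theory~\cite{NGHA}. How many bits are needed when the parties share boxes from such a relaxation?

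We answer this question for all Boolean functions. Before describing the answer we recall the two notions that it connects.

\subsection{The NPA hierarchy and almost quantum correlations}
A \emph{box} is a conditional distribution $p(a,b|x,y)$ on finite alphabets, where $x,a$ are Alice's input and output and $y,b$ are Bob's. Let $\cA$ be the real unital $*$-algebra generated by self-adjoint symbols $E_{a|x}$ and $F_{b|y}$ subject to
\begin{gather*}
E_{a|x}E_{a'|x}=\delta_{aa'}E_{a|x},\qquad F_{b|y}F_{b'|y}=\delta_{bb'}F_{b|y},\\
\sum_aE_{a|x}=\sum_bF_{b|y}=1,\qquad E_{a|x}F_{b|y}=F_{b|y}E_{a|x}.
\end{gather*}
Let $\cA_k$ be the span of the words of length at most $k$.

\begin{definition}[\cite{NPA,NGHA}]\label{def:npa}
For $k\geq 2$, a box $p$ belongs to $Q_k$, the $k$-th level of the Navascu\'es--Pironio--Ac\'in (NPA) hierarchy, if $p(a,b|x,y)=\Lambda(E_{a|x}F_{b|y})$ for a linear functional $\Lambda:\cA\to\R$ with $\Lambda(1)=1$, $\Lambda(\phi^*)=\Lambda(\phi)$ for all $\phi$, and
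\begin{align}\label{eq:psd}
\Lambda(\phi^*\phi)\geq 0,\qquad \forall \phi\in\cA_k.
\end{align}
The \emph{almost quantum} set $\AQ$ is defined in the same way, with~\eqref{eq:psd} required only on the span of the products $E_{a|x}F_{b|y}$.
\end{definition}

We have $\AQ\supseteq Q_2\supseteq Q_3\supseteq\cdots$, and all these sets contain the quantum boxes. Any functional as above defines a no-signaling box, because $E_{a|x}F_{b|y}$ is a self-adjoint idempotent.

Navascu\'es, Guryanova, Hoban and Ac\'in~\cite{NGHA} proved that $\AQ$ obeys the principle of non-trivial communication complexity~\cite{Brassard}, by giving a linear lower bound for one-way protocols for the inner product function. They also gave numerical evidence that it obeys information causality~\cite{IC}, a principle already known to fail at the first NPA level~\cite{CSS}.

Three recent papers show that $\AQ$ is further from the quantum set than this evidence suggested. Gazi et al.~\cite{Gazi} found almost quantum boxes that decide equality of strings with zero error and constant communication, when Bob may abstain with probability $1/2$. Das Bhowmik and Banik~\cite{DB} used these boxes to violate information causality without bound. Chaturvedi and Paw{\l}owski~\cite{CP} showed that no finite NPA level satisfies the principle. In the usual bounded-error model, however, equality already has constant cost with shared randomness. To our knowledge the power of $\AQ$ and of $Q_k$ in that model has not been determined.

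\subsection{Communication complexity and the factorization norm}
Let $f$ be a $\pm1$-valued function defined on a subset of a finite set $\cX\times\cY$, and let $\Omega$ be a set of no-signaling boxes. In a protocol assisted by $\Omega$, Alice receives $x$, Bob receives $y$, and they share finitely many independent boxes from $\Omega$. These also supply any randomness they need. Each party uses its end of each box at most once, at a time and with an input that may depend on everything it has seen. They exchange $c$ classical bits, the speaker of each bit being determined by the earlier bits, and then Bob outputs a sign. We write $C^{\Omega}_\epsilon(f)$ for the least $c$ such that the output equals $f(x,y)$ with probability at least $1-\epsilon$ on every pair in the domain of $f$. We write $C^{\Omega,\to}_\epsilon(f)$ when only Alice speaks.

The \emph{factorization norm} of a real matrix $A$ is
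$$\gamma_2(A)=\min\Big\{\max_x|u_x|\cdot\max_y|w_y|\ \Big|\ A_{xy}=\ip{u_x}{w_y}\ \ \forall x,y\Big\},$$
where $u_x,w_y$ are vectors in a Euclidean space. We use the following approximate version. For $0\leq\epsilon<1/2$, let $\Gamma_\epsilon(f)$ be the least $\gamma\geq1$ for which there is a matrix $A$ with
\begin{align}\label{eq:Gamma}
\gamma_2(A)\leq\gamma,\qquad |A_{xy}|\leq1\ \text{ on }\cX\times\cY,\qquad f(x,y)A_{xy}\geq1-2\epsilon\ \text{ on the domain of }f.
\end{align}
Linial and Shraibman~\cite{LS} showed that, up to constants, the logarithm of this quantity bounds entanglement-assisted quantum communication from below. The bound can be exponentially loose, both for randomized protocols~\cite{CMS} and for quantum ones~\cite{ABT,SdW}.

\subsection{Our contributions}
We show that this bound is tight for the relaxations. For $\Omega=\AQ$, and for $\Omega=Q_k$ with any fixed $k\geq2$, both $C^\Omega_{1/3}(f)$ and $C^{\Omega,\to}_{1/3}(f)$ lie between $\log\Gamma_{1/3}(f)$ and $O(1+\log\Gamma_{1/3}(f))$. The implied constant depends only on $k$, and there is no term depending on the input length. In particular, interaction saves at most a constant factor in these models.

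Two applications follow. First, we find the optimal length of random access codes, up to an additive constant for $\AQ$ and $Q_2$, and up to an absolute constant factor for $Q_k$ with $k\leq N^{0.99}$. The fact that these sets violate information causality is due to~\cite{DB,CP}. What we add is the optimal compression of independent uniform bits, which is exponential, and its dependence on the level. Second, we obtain an exponential bounded-error advantage over interactive quantum communication for a total function.

The main step is to construct a box in which Alice's output $1$ is rare, but not too rare, and signals that Bob's output is probably correct. We start from a local model with signed weights. Such models are known to describe all no-signaling boxes~\cite{AS}. Alice's weight is a truncated Gaussian likelihood ratio, an idea taken from pseudo-calibration in sum-of-squares lower bounds~\cite{BHKKMP}. This model need not satisfy~\eqref{eq:psd}. Our observation is that its useful correlation is of first order in the probability of the rare output, whereas its failure of positivity is only of second order. An interpolation argument shows that a second-order admixture of other models restores~\eqref{eq:psd}, at a negligible cost in correlation.

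\subsection{Structure of the paper}
Section~\ref{sec:main} states the characterization and reduces it to the existence of one box, which is constructed in Section~\ref{sec:box}. Sections~\ref{sec:rac} and~\ref{sec:sink} treat random access codes and the sink function. The appendices prove standard facts about wirings and Gaussian polynomials.

\subsection{Notation}
Logarithms are in base $2$, and $[N]=\{1,\dots,N\}$. The Euclidean norm of a vector $v$ is $|v|$. The letter $g$ denotes a standard Gaussian vector, and for a polynomial $h$ we put $\|h\|=\E[h(g)^2]^{1/2}$.

%*****************************************************************
\section{From the factorization norm to protocols}\label{sec:main}
Our main result is the following.

\begin{theorem}\label{thm:main}
Let $f$ be a partial or total Boolean function, and let $k\geq2$, $0\leq\epsilon<1/2$ and $0<\delta<1/2$. Then
\begin{align}
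C^{\AQ}_\epsilon(f)&\geq\log\Gamma_\epsilon(f),\label{eq:lower}\\
C^{Q_k,\to}_{\epsilon+\delta}(f)&\leq4(k-1)\log\Gamma_\epsilon(f)+41k\log\frac{2k}{\delta}.\label{eq:upper}
\end{align}
In particular, with $\Gamma=\Gamma_{1/3}(f)$ we have
\begin{align}\label{eq:chain}
\log\Gamma\leq C^{\AQ}_{1/3}(f)\leq C^{Q_k}_{1/3}(f)\leq C^{Q_k,\to}_{1/3}(f)\leq12(k-1)\log\Gamma+123k\log(48k).
\end{align}
\end{theorem}

The proof uses two lemmas. The first expresses a protocol in terms of single boxes. It is a consequence of closure under wirings (see~\cite{NGHA,LVN}), and is proved in Appendix~\ref{app:wiring}.

\begin{lemma}\label{lem:wiring}
Let $\Omega$ be $\AQ$ or $Q_k$, and consider a $c$-bit protocol assisted by $\Omega$.
\begin{enumerate}
\item[{\rm(i)}] For every $\pi\in\{0,1\}^c$ there is a box $p_\pi\in\Omega$, with outputs $a\in\{0,1\}$ and $b\in\{-1,0,1\}$, such that for $b=\pm1$,
$$\Pr[\text{transcript}=\pi,\ \text{output}=b\,|\,x,y]=p_\pi(1,b|x,y).$$
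\item[{\rm(ii)}] If only Alice speaks, there is a box $p\in\Omega$, with Alice's output in $\{0,1\}^c$ and Bob's input in $\cY\times\{0,1\}^c$, such that
$$\Pr[\text{message}=a,\ \text{output}=b\,|\,x,y]=p\big(a,b|x,(y,a)\big).$$
\end{enumerate}
\end{lemma}

The second lemma contains the new construction.

\begin{lemma}[Heralded box]\label{lem:box}
Let $k\geq2$, $0<\delta<1$ and $\gamma\geq1$. Let $A$ be a matrix with entries in $[-1,1]$ and $\gamma_2(A)\leq\gamma$. Then there is a box in $Q_k$ with outputs $a\in\{0,1\}$ and $b\in\{\pm1\}$ such that
$$\Pr[a=1|x]=p_1,\qquad \E[b\,|\,a=1,x,y]=\eta A_{xy},\qquad\forall x,y,$$
where $1-\delta\leq\eta\leq1$ and
\begin{align}\label{eq:p1}
p_1\geq\gamma^{-4(k-1)}\Big(\frac{\delta}{2k}\Big)^{40k}.
\end{align}
\end{lemma}

We first derive the theorem from these lemmas.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For~\eqref{eq:lower} we adapt the argument of~\cite{LS}. Take a $c$-bit protocol with error $\epsilon$ assisted by $\AQ$, and let $A_{xy}$ be the expectation of its output. The last two conditions of~\eqref{eq:Gamma} hold for $A$. By Lemma~\ref{lem:wiring}(i),
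$$A_{xy}=\sum_{\pi\in\{0,1\}^c}\Lambda_\pi\big(E_{1|x}(F_{1|y}-F_{-1|y})\big),$$
where $\Lambda_\pi$ is a functional for $p_\pi$. The form $(\phi,\phi')\mapsto\Lambda_\pi(\phi^*\phi')$ is positive semidefinite on the span of the generators. The squared norms of $E_{1|x}$ and $F_{1|y}-F_{-1|y}$ in this form are probabilities. Hence each summand is a matrix of $\gamma_2$ norm at most $1$, and $\gamma_2(A)\leq2^c$.

For~\eqref{eq:upper} we use rejection sampling, as in classical channel simulation~\cite{HJMR}. Let $\gamma=\Gamma_\epsilon(f)$, take $A$ as in~\eqref{eq:Gamma}, and apply Lemma~\ref{lem:box}. Put $m=\lceil\log(1+p_1^{-1}\ln(1/\delta))\rceil$. The parties share $2^m-1$ copies of the box. Alice feeds $x$ to all of them. She sends the index of the first copy that outputs $1$, or a failure symbol if there is none. Bob feeds $y$ to that copy and announces its output. In case of failure he announces a uniformly random sign.

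The failure probability is $(1-p_1)^{2^m-1}\leq\delta$. Since the copies are independent, Bob's output has expectation $\eta'A_{xy}$ with $\eta'\geq(1-\delta)^2\geq1-2\delta$. On the domain of $f$ we get $f(x,y)\eta'A_{xy}\geq1-2\epsilon-2\delta$, so the error is at most $\epsilon+\delta$. As $1+\ln(1/\delta)\leq1/\delta$, we have $m\leq\log(1/p_1)+\log(2/\delta)$. Together with~\eqref{eq:p1} this gives~\eqref{eq:upper}.

For the last inequality in~\eqref{eq:chain}, take $\epsilon=1/3$ and $\delta=1/24$, which gives error $3/8$. The majority of three independent runs then errs with probability at most $81/256<1/3$.
\end{proof}

%*****************************************************************
\section{Construction of the heralded box}\label{sec:box}
In this section we prove Lemma~\ref{lem:box}. Consider commuting variables $e_x\in\{0,1\}$ for $x\in\cX$, and $b_y\in\{\pm1\}$ for $y\in\cY$. Every real function of these variables is a multilinear polynomial. We will construct a linear functional $\Lambda$ on such functions with $\Lambda(1)=1$ and
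\begin{align}\label{eq:goal}
\Lambda(\phi^2)\geq0\qquad\text{whenever }\deg\phi\leq k.
\end{align}
The substitution
$$E_{1|x}\mapsto e_x,\qquad E_{0|x}\mapsto1-e_x,\qquad F_{\pm1|y}\mapsto(1\pm b_y)/2$$
respects the relations of $\cA$, and sends $\cA_k$ to polynomials of degree at most $k$. So $\Lambda$ defines a box in $Q_k$.

\subsection{Signed local models}
For arbitrary real vectors $\theta=(\theta_x)$ and $t=(t_y)$, let $[\phi]_{\theta,t}$ be the sum of the values $\phi(e,b)$ with the product weights
$$\prod_x\theta_x^{e_x}(1-\theta_x)^{1-e_x}\prod_y\frac{1+t_yb_y}{2}.$$
These weights add up to $1$, but they may be negative. Under them $e_x-\theta_x$ and $b_y-t_y$ have mean zero, and their second moments are $\theta_x(1-\theta_x)$ and $1-t_y^2$. Expanding a multilinear $\phi$ around $(\theta,t)$ therefore gives
\begin{align}\label{eq:parseval}
[\phi^2]_{\theta,t}=\sum_{T\subseteq\cX,\ U\subseteq\cY}\ \prod_{x\in T}\theta_x(1-\theta_x)\prod_{y\in U}(1-t_y^2)\ \big(\partial_{T,U}\phi(\theta,t)\big)^2.
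\end{align}
Here $\partial_{T,U}$ is the derivative with respect to the variables indexed by $T$ and $U$.

We will take $\theta$ and $t$ to be polynomials in a shared Gaussian vector. Write $A_{xy}=\ip{u_x}{w_y}$ with $|u_x|\leq\gamma$ and $|w_y|\leq1$, and let $g$ be a standard Gaussian vector in the same space. We need two standard facts, which are proved in Appendix~\ref{app:gauss}.

\begin{lemma}\label{lem:gauss}
Let $v$ be a vector and $h$ a polynomial of degree at most $\ell$.
\begin{enumerate}
\item[{\rm(i)}] We have $\|\ip{v}{g}\,h\|\leq2\sqrt{\ell+1}\,|v|\,\|h\|$.
\item[{\rm(ii)}] We have $\E[q_{v,\ell}(g)h(g)]=\E[h(g+v)]$, where
$$q_{v,\ell}(g)=\sum_{i+2j\leq\ell}\frac{\ip{v}{g}^i\,(-|v|^2/2)^j}{i!\,j!}.$$
\end{enumerate}
\end{lemma}

Fix the parameters
\begin{align}\label{eq:params}
d=2k,\qquad\rho=1-\frac\delta2,\qquad\kappa=\frac{1-\rho}{9d^2},\qquad r=\frac{3d\gamma}{\kappa},\qquad\lambda_0=\frac{1}{16\,d\,r^{d-2}},
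\end{align}
and define
$$t_y(g)=\kappa\ip{w_y}{g},\qquad\alpha_x=\frac{\rho}{\kappa}\,u_x,\qquad q_x(g)=q_{\alpha_x,d-2}(g).$$
These choices give
\begin{align}\label{eq:shift}
t_y(g+\alpha_x)=\rho A_{xy}+t_y(g).
\end{align}
For real numbers $s$ and $\lambda$, let
$$\Lambda_{s,\lambda}(\phi)=\E\big[[\phi]_{\theta(g),t(g)}\big],\qquad\text{where }\theta_x(g)=s+\lambda q_x(g).$$
Since $d-2\geq2$, Lemma~\ref{lem:gauss}(ii) gives $\E[q_x]=1$ and $\E[q_xt_y]=\rho A_{xy}$. Thus
\begin{align}\label{eq:moments}
\Lambda_{s,\lambda}(1)=1,\qquad\Lambda_{s,\lambda}(e_x)=s+\lambda,\qquad\Lambda_{s,\lambda}(e_xb_y)=\lambda\rho A_{xy}.
\end{align}
The models with $s=0$ have the correlation that we want. The models with $s$ near $1/2$ and small $\lambda$ will turn out to satisfy~\eqref{eq:goal}. Our functional is a mixture of the two kinds.

\subsection{Positivity to first order}
The factors $\theta_x(1-\theta_x)$ and $1-t_y^2$ in~\eqref{eq:parseval} can be negative for some values of $g$. The next lemma shows that polynomials of low degree cannot detect this.

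\begin{lemma}\label{lem:weights}
Let $0\leq j\leq k$. Suppose that each of $\sigma_1,\dots,\sigma_j$ is a polynomial in $g$ of one of the following forms:
\begin{enumerate}
\item[{\rm(a)}] $1-(\beta+t_y)^2$, with $|\beta|\leq\rho$;
\item[{\rm(b)}] $(s+\lambda q_x)(1-s-\lambda q_x)$, with $1/4\leq s\leq3/4$ and $0\leq\lambda\leq\lambda_0$.
\end{enumerate}
Then $\E[\sigma_1\cdots\sigma_j\,h^2]\geq0$ for every polynomial $h$ of degree at most $(k-j)d$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:gauss}(i), multiplying a polynomial of degree less than $d^2+d$ by $\ip vg$ multiplies its norm by at most $2\sqrt{d^2+d}\,|v|\leq3d|v|$. Also $|\alpha_x|\leq r/(3d)$ and $r\geq1$. So for every $H$ of degree at most $d^2$ we have
$$\|t_yH\|\leq\tau\|H\|,\qquad\text{where }\tau=3d\kappa=\frac{1-\rho}{3d},$$
and
$$\|q_xH\|\leq\sum_{i+2l\leq d-2}\frac{r^i}{i!\,l!}\Big(\frac{r^2}{18d^2}\Big)^l\|H\|\leq4r^{d-2}\|H\|.$$
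In particular $\|\lambda q_xH\|\leq\omega\|H\|$ for $0\leq\lambda\leq\lambda_0$, where $\omega=1/(4d)$.

Each $\sigma_i$ is a positive constant times $1+c_1z+c_2z^2$, where $z=t_y$ in case (a) and $z=\lambda q_x$ in case (b). In case (a) the constant is $1-\beta^2\geq1-\rho$, and
$$|c_1|\tau+|c_2|\tau^2\leq\frac{2\tau+\tau^2}{1-\rho}\leq\frac1d.$$
In case (b) the constant is $s(1-s)\geq3/16$, and
$$|c_1|\omega+|c_2|\omega^2\leq\frac{16}{3}\Big(\frac\omega2+\omega^2\Big)\leq\frac1d.$$
Let $W$ be the product of the $j$ normalized factors. Expand $Wh$, and in each term multiply $h$ by one $z$ at a time. Every intermediate polynomial has degree at most $(k-j)d+2jd\leq d^2$, so the above bounds apply at every step. We obtain
$$\|Wh-h\|\leq\big((1+1/d)^k-1\big)\|h\|\leq(\sqrt e-1)\|h\|.$$
By the Cauchy--Schwarz inequality, $\E[Wh^2]\geq(2-\sqrt e)\|h\|^2\geq0$.
\end{proof}

Now fix a multilinear $\phi$ of degree at most $k$. Take the expectation of~\eqref{eq:parseval} over $g$ and write the result as
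\begin{align}\label{eq:split}
\Lambda_{s,\lambda}(\phi^2)=P(s,\lambda)+V(s,\lambda),
\end{align}
where $P$ collects the terms with $T=\emptyset$ and $V$ collects the others.

\begin{lemma}\label{lem:PV}
The following statements hold:
\begin{enumerate}
\item[{\rm(i)}] $P(s,\lambda)\geq0$ for all real $s,\lambda$.
\item[{\rm(ii)}] $V$ is a polynomial of degree at most $d$, and $V\geq0$ on $[1/4,3/4]\times[0,\lambda_0]$.
\item[{\rm(iii)}] $V(0,0)=0$ and $\frac{\partial V}{\partial\lambda}(0,0)\geq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Only terms with $j=|T|+|U|\leq k$ occur in~\eqref{eq:parseval}. In such a term $\partial_{T,U}\phi$ has degree at most $k-j$ in $(\theta,t)$, and hence degree at most $(k-j)d$ in $g$. By Lemma~\ref{lem:weights} the term has non-negative expectation if $T=\emptyset$, or if $(s,\lambda)$ lies in the given rectangle. Its degree in $(s,\lambda)$ is at most $2|T|+2(k-j)\leq d$. This proves (i) and (ii).

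At $s=0$ we have $\theta_x(1-\theta_x)=\lambda q_x-\lambda^2q_x^2$, so the term indexed by $(T,U)$ is divisible by $\lambda^{|T|}$. Therefore $V(0,0)=0$ and
$$\frac{\partial V}{\partial\lambda}(0,0)=\sum_{x}\sum_{|U|\leq k-1}\E\Big[q_x\prod_{y\in U}(1-t_y^2)\,h_{x,U}^2\Big],\qquad h_{x,U}(g)=\partial_{\{x\},U}\phi\big(0,t(g)\big).$$
The polynomial $h_{x,U}$ has degree at most $k-1-|U|$. So the factor that multiplies $q_x$ has degree at most $2k-2=d-2$. By Lemma~\ref{lem:gauss}(ii) and~\eqref{eq:shift}, the summand equals
$$\E\Big[\prod_{y\in U}\big(1-(\rho A_{xy}+t_y(g))^2\big)\,h_{x,U}(g+\alpha_x)^2\Big].$$
Since $|A_{xy}|\leq1$, this is non-negative by Lemma~\ref{lem:weights}.
\end{proof}

\subsection{Correcting the higher orders}
It remains to control the terms of order $\lambda^2$ and higher in $V(0,\lambda)$. They involve sums over all of Alice's inputs, whose number is unrestricted. We bound them by interpolation, which uses only the degree of $V$. Let
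$$G=\Big\{\Big(\frac14+\frac{i}{2d},\ \frac{j\lambda_0}{d}\Big)\ \Big|\ i,j\in\{0,\dots,d\}\Big\},\qquad K=(d+1)^2(4d)^{2d},$$
and let $\overline V\geq0$ be the average of $V$ over the grid $G$.

\begin{lemma}\label{lem:interp}
For $0\leq\nu\leq1$ we have $V(0,\nu\lambda_0)\geq-K\nu^2\,\overline V$.
\end{lemma}

\begin{proof}
Put $s_i=1/4+i/(2d)$ and $\nu_j=j/d$. By Lagrange interpolation in each variable,
$$V(s,\nu\lambda_0)=\sum_{i,j=0}^dV(s_i,\nu_j\lambda_0)\prod_{i'\neq i}\frac{s-s_{i'}}{s_i-s_{i'}}\prod_{j'\neq j}\frac{\nu-\nu_{j'}}{\nu_j-\nu_{j'}}.$$
The nodes in each variable lie in $[0,1]$ and are at least $1/(2d)$ apart. So the absolute values of the two coefficients of each linear factor add up to at most $4d$. The values $V(s_i,\nu_j\lambda_0)$ are non-negative by Lemma~\ref{lem:PV}(ii). Hence the absolute values of all coefficients of $V(s,\nu\lambda_0)$, as a polynomial in $(s,\nu)$, add up to at most $K\overline V$.

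Now set $s=0$. The constant and linear terms in $\nu$ are non-negative by Lemma~\ref{lem:PV}(iii). The remaining terms have total absolute value at most $K\nu^2\overline V$.
\end{proof}

We can now assemble the box.

\begin{proof}[Proof of Lemma~\ref{lem:box}]
Let $\nu=\delta\lambda_0/K$ and $\mu=K\nu^2=\delta\nu\lambda_0$. Both numbers lie in $(0,1/2)$. Define
$$\Lambda=(1-\mu)\,\Lambda_{0,\nu\lambda_0}+\frac{\mu}{|G|}\sum_{(s,\lambda)\in G}\Lambda_{s,\lambda}.$$
Then $\Lambda(1)=1$. For every $\phi$ of degree at most $k$, equation~\eqref{eq:split} and Lemmas~\ref{lem:PV}(i) and~\ref{lem:interp} give
$$\Lambda(\phi^2)\geq(1-\mu)V(0,\nu\lambda_0)+\mu\overline V\geq-(1-\mu)\mu\overline V+\mu\overline V\geq0.$$
Thus~\eqref{eq:goal} holds, and $\Lambda$ defines a box in $Q_k$.

The averages of $s$ and $\lambda$ over $G$ are $1/2$ and $\lambda_0/2$. Put $\bar\lambda=(1-\mu)\nu\lambda_0+\mu\lambda_0/2$, and note that $\bar\lambda\geq\nu\lambda_0$. By~\eqref{eq:moments},
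$$p_1=\Lambda(e_x)=\bar\lambda+\frac\mu2,\qquad\Lambda(e_xb_y)=\bar\lambda\rho A_{xy}.$$
So $\E[b\,|\,a=1,x,y]=\eta A_{xy}$ with $\eta=\rho\bar\lambda/p_1\leq1$. Since $\mu\leq\delta\bar\lambda$, we have
$$\eta\geq\frac{1-\delta/2}{1+\delta/2}\geq1-\delta.$$

Finally we bound $p_1$. By~\eqref{eq:params} we have $r=54d^3\gamma/\delta$. Using $p_1\geq\nu\lambda_0=\delta\lambda_0^2/K$ we get
$$\frac1{p_1}\leq\gamma^{2(d-2)}\cdot\frac{256\,d^2(d+1)^2}{\delta}\Big(\frac{216\,d^4}{\delta}\Big)^{2d}.$$
As $d\geq4$, we have $256\,d^2(d+1)^2\leq d^9$ and $216\,d^4\leq d^8$. So the right hand side is at most $\gamma^{2(d-2)}(d/\delta)^{20d}$. This is~\eqref{eq:p1}.
\end{proof}

All the variables in this construction commute. The box therefore belongs even to the degree-$2k$ sum-of-squares relaxation of the set of \emph{local} boxes.

%*****************************************************************
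\section{Example 1: Random access codes and information causality}\label{sec:rac}
We return to the problem from the introduction. Alice holds $x\in\{\pm1\}^N$, Bob holds $y\in[N]$, and $f(x,y)=x_y$. Let $m^\Omega_\epsilon(N)=C^{\Omega,\to}_\epsilon(f)$ be the length of the shortest code.

\begin{theorem}\label{thm:rac}
For all $N\geq1$, $k\geq2$ and $0<\epsilon<1/2$,
\begin{align}\label{eq:rac}
k\log\frac{(1-2\epsilon)^2N}{k}\ \leq\ m^{Q_k}_\epsilon(N)\ \leq\ 2(k-1)\log N+41k\log\frac{2k}{\epsilon}.
\end{align}
Both bounds with $k=2$ also hold for $m^{\AQ}_\epsilon(N)$. In particular, for fixed $\epsilon$, both $m^{\AQ}_\epsilon(N)$ and $m^{Q_2}_\epsilon(N)$ are within an additive constant of $2\log N$.
\end{theorem}

\begin{proof}
The bit $x_y$ is the inner product of $x$ with the $y$-th basis vector, so $\Gamma_0(f)\leq\sqrt N$. The upper bound follows from~\eqref{eq:upper}. It also applies to $\AQ$, since $Q_2\subseteq\AQ$.

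The lower bound is a moment argument of the kind used in sum-of-squares proofs of hypercontractivity~\cite{BBHKSZ}. Take an $m$-bit code, and let $\Lambda$ be a level-$k$ functional for the box in Lemma~\ref{lem:wiring}(ii). Put
$$B_{y,a}=F_{1|(y,a)}-F_{-1|(y,a)},\qquad S_{x,a}=\sum_{y=1}^Nx_yB_{y,a}.$$
Let $x$ be uniformly distributed. For a polynomial $h(z)$ of degree at most $2k-2$ define
$$\cL(h)=\E_x\sum_a\Lambda\big(E_{a|x}\,h(S_{x,a})\big).$$
Then $\cL(1)=1$, and the correctness of the code gives $\cL(z)\geq(1-2\epsilon)N$. If $\deg h\leq k-1$, then $E_{a|x}h(S_{x,a})\in\cA_k$, and so $\cL(h^2)\geq0$. A non-negative polynomial in one variable is a sum of squares. Hence $\cL$ is non-negative on all non-negative polynomials of degree at most $2k-2$.

Write $\ell=2k-2$ and $Y=\cL(z^\ell)^{1/\ell}$. For $0\leq i\leq\ell$ and $\xi>0$, the weighted AM--GM inequality gives
$$z^i\leq\frac i\ell\,\xi^{i-\ell}z^\ell+\Big(1-\frac i\ell\Big)\xi^i,\qquad\forall z\in\R.$$
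Applying $\cL$ and letting $\xi$ decrease to $Y$, we get $\cL(z^i)\leq Y^i$. In particular,
\begin{align}\label{eq:jensen}
Y\geq(1-2\epsilon)N>0,\qquad\cL(z^{2k-4})\leq Y^{2k-4}.
\end{align}

Next, each $B_{y,a}$ is a self-adjoint involution. By the Cauchy--Schwarz inequality on $\cA_k$, the value of $\Lambda$ on a product of $2k$ of them is at most $1$. In the expansion of $\E_x[S_{x,a}^{2k}]$ only those index sequences survive in which every index appears an even number of times. There are at most $(2k-1)!!\,N^k\leq(kN)^k$ such sequences, so
\begin{align}\label{eq:khintchine}
\E_x\Lambda\big(S_{x,a}^{2k}\big)\leq(kN)^k.
\end{align}
The Cauchy--Schwarz inequality for $E_{a|x}S_{x,a}^{k-2}$ and $S_{x,a}^k$ reads
\begin{align}\label{eq:cs}
\Lambda\big(E_{a|x}S_{x,a}^{2k-2}\big)\leq\Lambda\big(E_{a|x}S_{x,a}^{2k-4}\big)^{1/2}\,\Lambda\big(S_{x,a}^{2k}\big)^{1/2}.
\end{align}
Sum this over the $2^m$ messages, average over $x$, and apply Cauchy--Schwarz to the sum. With~\eqref{eq:jensen} and~\eqref{eq:khintchine} we find
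$$Y^{2k-2}\leq Y^{k-2}\big(2^m(kN)^k\big)^{1/2}.$$
Thus $2^m\geq Y^{2k}/(kN)^k\geq\big((1-2\epsilon)^2N/k\big)^k$, as claimed.

For $\AQ$ we use the following description from~\cite[Section 2]{NGHA}. A box is almost quantum if and only if there are a unit vector $\psi$ and projective measurements $\{E_{a|x}\}_a$, $\{F_{b|y}\}_b$ on a Hilbert space such that
$$E_{a|x}F_{b|y}\psi=F_{b|y}E_{a|x}\psi,\qquad p(a,b|x,y)=\ip{\psi}{E_{a|x}F_{b|y}\psi}.$$
Repeat the argument with $k=2$, replacing $\Lambda(\cdot)$ by $\ip{\psi}{\cdot\,\psi}$. Abbreviate $E=E_{a|x}$ and $S=S_{x,a}$. For $\deg h\leq1$ we have $h(S)E\psi=Eh(S)\psi$, and therefore
$$\ip{\psi}{Eh(S)^2\psi}=\ip{h(S)E\psi}{h(S)\psi}=|Eh(S)\psi|^2\geq0.$$
So $\cL$ is again non-negative on squares. Inequality~\eqref{eq:khintchine} holds because the $B_{y,a}$ are unitary, and~\eqref{eq:cs} becomes $\ip{E\psi}{S^2\psi}\leq|E\psi|\,|S^2\psi|$. The rest is unchanged.
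\end{proof}

The case $k=2$ shows that the coefficient $4$ of $\log\Gamma_\epsilon(f)$ in~\eqref{eq:upper} cannot be lowered at that level.

For fixed $\epsilon$ and $2\leq k\leq N^{0.99}$, the theorem gives $m^{Q_k}_\epsilon(N)=\Theta(k\log N)$. It also locates the level at which the hierarchy recovers the linear quantum bound. By the upper bound, a level of order at least $N/\log N$ is necessary. By the lower bound, level $\lfloor(1-2\epsilon)^2N/2\rfloor$ is sufficient.

Information causality~\cite{IC} requires that
\begin{align}\label{eq:ic}
\sum_{y=1}^NI(X_y;\widehat X_y)\leq m,
\end{align}
where $X_1,\dots,X_N$ are Alice's independent uniform bits, $m$ is the length of her message, and $\widehat X_y$ is Bob's guess when he is asked for bit $y$. For our code with $\epsilon=0.01$, Fano's inequality shows that the left hand side is at least $0.9N$. On the other hand $m\leq2(k-1)\log N+O(k\log k)$. So at every fixed level the left hand side of~\eqref{eq:ic} can be exponential in $m$. With almost quantum boxes it can be of order $2^{m/2}$.

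%*****************************************************************
\section{Example 2: The sink function}\label{sec:sink}
Random access coding becomes easy once Bob is allowed to speak. We now give a separation that survives interaction.

Let $n=\binom t2$, and view a string in $\{0,1\}^n$ as an orientation of the complete graph on $t$ vertices. The sink function of Chattopadhyay, Mande and Sherif~\cite{CMS} is defined by $f(x,y)=1$ if the orientation $x\oplus y$ has a vertex with no outgoing edge, and $f(x,y)=-1$ otherwise. Every quantum protocol that computes $f$ with error $1/3$ exchanges $\Omega(t^{1/3})=\Omega(n^{1/6})$ qubits, even with unlimited entanglement and interaction~\cite{ABT,SdW}.

\begin{theorem}\label{thm:sink}
For every $k\geq2$, the sink function satisfies
$$C^{Q_k,\to}_{1/3}(f)\leq4(k-1)\log(2t+1)+41k\log(6k).$$
Thus for fixed $k$ it is computed with one classical message of $O(\log n)$ bits.
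\end{theorem}

\begin{proof}
We use the decomposition of $f$ from~\cite{CMS}. For a vertex $v$, let $D^v_{xy}$ be $1$ if $v$ is a sink of $x\oplus y$, and $0$ otherwise. There is at most one sink, so $f=2\sum_vD^v-1$. The entry $D^v_{xy}$ tests whether the restriction of $x$ to the edges at $v$ equals a fixed shift of the restriction of $y$. It is therefore an inner product of two standard basis vectors, and $\gamma_2(D^v)\leq1$. Hence $\Gamma_0(f)\leq2t+1$. Now apply~\eqref{eq:upper} with $\epsilon=0$ and $\delta=1/3$.
\end{proof}

%*****************************************************************
\section{Conclusion and Future Work}
We showed that the approximate $\gamma_2$ norm characterizes bounded-error communication assisted by almost quantum boxes, or by boxes from any fixed NPA level $k\geq2$. All these sets give the same complexity up to constant factors, and this complexity can be exponentially smaller than the quantum one. The result also limits a proof method: a communication lower bound that remains valid for all boxes of some fixed level cannot exceed $O(1+\log\Gamma_{1/3}(f))$.

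Some questions remain. For fixed $k\geq3$, Theorem~\ref{thm:rac} places the coefficient of $\log N$ between $k$ and $2(k-1)$, and we do not know its value. Our boxes have binary outputs but many inputs. They do not decide whether almost quantum boxes with two inputs and two outputs per party can violate information causality, a question raised in~\cite{GM}.

\appendix
\begin{center}\LARGE{Appendix}\end{center}

%*****************************************************************
\section{Protocols and wirings}\label{app:wiring}
Here we prove Lemma~\ref{lem:wiring}. We may assume that the parties act deterministically, since their randomness comes from boxes. We may also assume that each party uses every box, by feeding the unused ones a fixed input at the end.

First consider a wiring, that is, a strategy without communication and with an output for each party. Let the boxes be $p^{(1)},\dots,p^{(n)}\in\Omega$, with algebras $\cA^{(i)}$ and functionals $\Lambda^{(i)}$. For each input $x$, Alice's strategy is a decision tree. A leaf records a pair $(x_i,a_i)$ for every box, and we associate to it the projection $\bigotimes_iE^{(i)}_{a_i|x_i}$.

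Two different leaves separate at a node where the same box receives the same input and returns different outputs. So their projections are orthogonal. Summing from the leaves towards the root shows that the projections add up to $1$. Let $E'_{a|x}$ be the sum over the leaves at which Alice outputs $a$, and define $F'_{b|y}$ similarly. These elements satisfy the defining relations of $\cA$, so they determine a unital $*$-homomorphism $\Phi:\cA\to\bigotimes_i\cA^{(i)}$.

The boxes are no-signaling. The party who uses box $i$ first receives an output with its marginal distribution, and the other party receives an output with the corresponding conditional distribution. Hence a complete record of inputs and outputs that agrees with the strategies has probability
\begin{align}\label{eq:record}
\prod_ip^{(i)}(a_i,b_i|x_i,y_i),
\end{align}
whatever the order of use. The wired box is therefore given by $\Lambda=(\bigotimes_i\Lambda^{(i)})\circ\Phi$.

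We have $\Phi(\cA_k)\subseteq\bigotimes_i\cA^{(i)}_k$, and a tensor product of positive semidefinite forms is positive semidefinite. So $\Lambda$ satisfies~\eqref{eq:psd} when $\Omega=Q_k$. The same argument, with $\cA_k$ replaced by the span of the products $E_{a|x}F_{b|y}$, applies to $\AQ$. Thus the wired box belongs to $\Omega$.

Formula~\eqref{eq:record} also holds for protocols with communication, for the same reason. To prove (i), fix $\pi$ and let each party run the protocol alone, pretending that the transcript is $\pi$. Alice outputs $1$ if all the bits she would have sent agree with $\pi$, and $0$ otherwise. Bob outputs his answer if all his bits agree with $\pi$, and $0$ otherwise. The records with outputs $(1,b)$ are exactly the records of the protocol with transcript $\pi$ and answer $b$.

To prove (ii), let Alice output her message, and let Bob on input $(y,a')$ act as if he had received $a'$. \qed

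%*****************************************************************
\section{Gaussian polynomials}\label{app:gauss}
Here we prove Lemma~\ref{lem:gauss}.

(i) After a rotation we may assume that $\ip vg=|v|g_1$. The orthonormal Hermite polynomials satisfy
$$g_1H_j(g_1)=\sqrt{j+1}\,H_{j+1}(g_1)+\sqrt j\,H_{j-1}(g_1).$$
So in the product Hermite basis, multiplication by $g_1$ is the sum of two weighted shifts. On polynomials of degree at most $\ell$, each shift has norm at most $\sqrt{\ell+1}$.

(ii) For real $z$, a change of variables gives
$$\E\big[e^{z\ip vg-z^2|v|^2/2}\,h(g)\big]=\E[h(g+zv)].$$
The right hand side is a polynomial in $z$ of degree at most $\ell$. Hence its value at $z=1$ is the sum of its Taylor coefficients of orders $0,\dots,\ell$. Differentiating under the expectation, we see that the same sum for the left hand side is $\E[q_{v,\ell}(g)h(g)]$. \qed

\begin{thebibliography}{99}

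\bibitem{Nayak} A.~Nayak, ``Optimal lower bounds for quantum automata and random access codes,'' in \emph{Proc.\ 40th IEEE FOCS}, 1999.

\bibitem{IC} M.~Paw{\l}owski, T.~Paterek, D.~Kaszlikowski, V.~Scarani, A.~Winter and M.~\.Zukowski, ``Information causality as a physical principle,'' \emph{Nature} 461, 1101, 2009.

\bibitem{vanDam} W.~van Dam, ``Implausible consequences of superstrong nonlocality,'' arXiv:quant-ph/0501159, 2005.

\bibitem{NGHA} M.~Navascu\'es, Y.~Guryanova, M.~J.~Hoban and A.~Ac\'in, ``Almost quantum correlations,'' \emph{Nature Communications} 6, 6288, 2015. Section numbers refer to arXiv:1403.4621.

\bibitem{NPA} M.~Navascu\'es, S.~Pironio and A.~Ac\'in, ``A convergent hierarchy of semidefinite programs characterizing the set of quantum correlations,'' \emph{New Journal of Physics} 10, 073013, 2008.

\bibitem{Brassard} G.~Brassard, H.~Buhrman, N.~Linden, A.~A.~M\'ethot, A.~Tapp and F.~Unger, ``Limit on nonlocality in any world in which communication complexity is not trivial,'' \emph{Physical Review Letters} 96, 250401, 2006.

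\bibitem{CSS} D.~Cavalcanti, A.~Salles and V.~Scarani, ``Macroscopically local correlations can violate information causality,'' \emph{Nature Communications} 1, 136, 2010.

\bibitem{Gazi} R.~Gazi, B.~Chatterjee, J.~Karmakar, R.~K.~Patra, M.~Banik and A.~Das Bhowmik, ``An unbounded separation of almost-quantum and commuting-operator correlations in zero-error communication,'' arXiv:2610.41448, 2026.

\bibitem{DB} A.~Das Bhowmik and M.~Banik, ``Almost-quantum correlations violate information causality,'' arXiv:2610.41444, 2026.

\bibitem{CP} A.~Chaturvedi and M.~Paw{\l}owski, ``Information causality defeats every finite NPA level,'' arXiv:2611.21371, 2026.

\bibitem{LS} N.~Linial and A.~Shraibman, ``Lower bounds in communication complexity based on factorization norms,'' \emph{Random Structures and Algorithms} 34(3), 2009.

\bibitem{CMS} A.~Chattopadhyay, N.~S.~Mande and S.~Sherif, ``The log-approximate-rank conjecture is false,'' \emph{Journal of the ACM} 67(4), 2020.

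\bibitem{ABT} A.~Anshu, N.~G.~Boddu and D.~Touchette, ``Quantum log-approximate-rank conjecture is also false,'' in \emph{Proc.\ 60th IEEE FOCS}, 2019. arXiv:1811.10525.

\bibitem{SdW} M.~Sinha and R.~de Wolf, ``Exponential separation between quantum communication and logarithm of approximate rank,'' in \emph{Proc.\ 60th IEEE FOCS}, 2019. arXiv:1811.10090.

\bibitem{AS} S.~W.~Al-Safi and A.~J.~Short, ``Simulating all non-signalling correlations via classical or quantum theory with negative probabilities,'' arXiv:1301.2170, 2013.

\bibitem{BHKKMP} B.~Barak, S.~B.~Hopkins, J.~Kelner, P.~K.~Kothari, A.~Moitra and A.~Potechin, ``A nearly tight sum-of-squares lower bound for the planted clique problem,'' \emph{SIAM Journal on Computing} 48(2), 2019.

\bibitem{LVN} B.~Lang, T.~V\'ertesi and M.~Navascu\'es, ``Closed sets of correlations: answers from the zoo,'' \emph{Journal of Physics A} 47, 424029, 2014.

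\bibitem{HJMR} P.~Harsha, R.~Jain, D.~McAllester and J.~Radhakrishnan, ``The communication complexity of correlation,'' \emph{IEEE Transactions on Information Theory} 56(1), 2010.

\bibitem{BBHKSZ} B.~Barak, F.~G.~S.~L.~Brand\~ao, A.~W.~Harrow, J.~Kelner, D.~Steurer and Y.~Zhou, ``Hypercontractivity, sum-of-squares proofs, and their applications,'' in \emph{Proc.\ 44th ACM STOC}, 2012.

\bibitem{GM} M.~Gachechiladze and N.~Miklin, ``Information causality characterizes the set of quantum correlations in the simplest Bell scenario,'' arXiv:2609.10508, 2026.

\end{thebibliography}
\end{document}
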